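\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Distance between torsion and ground-state hot spots]{On the distance between the torsion and ground-state hot spots: a short proof of the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(P_\Omega\) and \(Q_\Omega\) be the maximum points of the torsion function and of the first Dirichlet eigenfunction of a bounded convex planar domain with a line of symmetry. He, Li, Wu and Xie proved that
\[
|P_\Omega-Q_\Omega|<\frac12\operatorname{diam}(\Omega)
\]
and that the constant is optimal. We give a short proof of both statements by the maximum principle. Optimality is shown on long trapezoids. The new step is an ordinary differential inequality for the eigenfunction on the axis of symmetry, which locates its maximum with no spectral decomposition or compactness argument.
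\end{abstract}
\maketitle

\section{Introduction}

\noindent This note gives a simpler proof of the main theorem of He--Li--Wu--Xie \cite{hlwx}. The theorem has two parts: an upper bound for the distance between two hot spots (Section~\ref{sec:upper}) and the sharpness of that bound (Section~\ref{sec:sharp}). Most of the simplification is in the second part.

\subsection{Motivations and earlier results}
For a bounded convex domain \(\Omega\subset\mathbb R^2\), let \(u\) be the torsion function and let \(\phi>0\) be the first Dirichlet eigenfunction, with eigenvalue \(\lambda\):
\[
-\Delta u=1,\quad -\Delta\phi=\lambda\phi\quad\text{in }\Omega,
\qquad u=\phi=0\quad\text{on }\partial\Omega.
\]
Makar-Limanov \cite{makarlimanov} proved that \(\sqrt u\) is concave, and Brascamp--Lieb \cite{brascamplieb} proved that \(\log\phi\) is concave. The maximum set of either function is therefore convex. It contains no segment, since the function is analytic along each chord and vanishes at its ends. Hence \(u\) and \(\phi\) have unique maximum points \(P_\Omega\) and \(Q_\Omega\), the \emph{torsion hot spot} and the \emph{ground-state hot spot}. We use the concavity theorems only for this uniqueness.

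Benson--Laugesen--Minion--Siudeja \cite{bensonlaugesen} found convex domains in which the two points differ by a very small amount. Beck \cite[Proposition~2.4]{beck} then separated them by a fixed fraction of the diameter. His domains are long and taper slowly from a widest section near one end. He locates \(P_\Omega\) by means of an approximate Green's function, and \(Q_\Omega\) by the theory of Grieser--Jerison \cite{grieserjerison}, which compares \(\phi\) with a one-dimensional ground state.

\subsection{Main result: the sharp constant}
Write \(M_{\rm sym}\) for the supremum of the ratio \(|P_\Omega-Q_\Omega|/\operatorname{diam}(\Omega)\) over bounded convex planar domains with a line of symmetry. The following is \cite[Theorem~1.2]{hlwx}.

\begin{theorem}[He--Li--Wu--Xie]\label{thm:main}
Every bounded convex planar domain \(\Omega\) with a line of symmetry satisfies
\[
|P_\Omega-Q_\Omega|<\frac12\operatorname{diam}(\Omega),
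\]
and \(M_{\rm sym}=1/2\).
\end{theorem}

In \cite{hlwx} the upper bound comes from the heart of a convex set, due to Brasco--Magnanini--Salani \cite{bms}, and a further reflection gives strictness. We keep the underlying moving-plane idea \cite{gnn,berestyckinirenberg}. A single reflection, in a line through one of the hot spots, gives the strict inequality directly.

For sharpness, \cite{hlwx} uses thin domains with a tent-shaped profile. The ground state is treated by splitting off its first transverse mode, estimating the remainder and its trace on the axis, passing to a limit by compactness, and applying log-concavity. The torsion function is treated by a distributional supersolution and by Fourier series in inscribed rectangles.

We follow \cite{beck,hlwx} in choosing a taper that moves \(P_\Omega\) and is too weak to move \(Q_\Omega\), but we replace both analyses. Our domains are the trapezoids
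\[
\{(x,y):0<x<L,\ |y|<1-L^{-4}x\}.
\]
For the ground state, one application of the maximum principle shows that \(f(x)=\phi(x,0)\) satisfies
\begin{equation}\label{eq:axis}
f''+\kappa^2f\ge0,\qquad \kappa=\sqrt{\lambda-\pi^2/4}.
\end{equation}
Thus \(f\) needs a length of at least \(\pi/(2\kappa)\) to fall from its maximum to zero, in either direction. Since \(\kappa\) is close to \(\pi/L\), the maximum must be near the midpoint. For the torsion function, one explicit harmonic barrier puts the maximum within \(4\log L+2\) of the wide end.

Several ingredients have earlier sources. The auxiliary function behind \eqref{eq:axis} is the classical Darboux transform \cite{crum}, taken in the transverse variable. Andrews--Clutterbuck \cite{andrewsclutterbuck} also compare \(\nabla\log\phi\) with a tangent function, on the scale of the diameter rather than the width. The distance \(\pi/(2\kappa)\) is an axial counterpart of the bound \(\operatorname{dist}(Q_\Omega,\partial\Omega)\ge\pi/(2\sqrt\lambda)\) given by Payne's gradient estimate; see \cite{sperb}. The quadratic polynomial in our torsion estimate serves as an upper barrier for triangles in \cite[Section~6]{hlwx}.

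\subsection{Other results}
All constants in the proof are explicit. Theorem~\ref{thm:trapezoid} gives a rate of convergence to \(1/2\), and Remark~\ref{rem:tent} improves the rate found in \cite{hlwx} for the ground-state hot spot of the tent domains. The conjectured bound without symmetry \cite[Conjecture~1.3]{hlwx} is not addressed.

\section{The diameter bound in symmetric convex domains}
\label{sec:upper}

Choose coordinates in which
\begin{equation}\label{eq:domain}
\Omega=\{(x,y):0<x<L,\ |y|<h(x)\},
\end{equation}
with \(h\) positive and concave on \((0,L)\). The functions \(u\) and \(\phi\) are smooth and positive in \(\Omega\), continuous on \(\overline\Omega\), and even in \(y\). Uniqueness of the hot spots gives
\[
P_\Omega=(p,0),\qquad Q_\Omega=(q,0),\qquad 0<p,q<L.
\]

Both parts of the theorem use the following standard form of the maximum principle, whose proof we recall.

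\begin{lemma}\label{lem:mp}
Let a line cut \(\Omega\) into two nonempty open parts, and let \(D\) be one of them. Suppose that \(w\in C^2(D)\cap C(\overline D)\) satisfies \(-\Delta w=cw\) in \(D\), where \(c\) is a bounded function with \(c\le\lambda\). If \(w\le0\) on \(\partial D\), then \(w\le0\) in \(D\).
\end{lemma}

\begin{proof}
For \(\varepsilon>0\), the Lipschitz function \(\zeta=(w-\varepsilon)^+\) has compact support in \(D\), so
\[
\int_D|\nabla\zeta|^2=\int_Dcw\zeta\le\lambda\int_D(w^+)^2.
\]
Letting \(\varepsilon\downarrow0\), we see that \(w^+\), extended by zero, lies in \(H^1_0(\Omega)\) and satisfies \(\int|\nabla w^+|^2\le\lambda\int(w^+)^2\). By Rayleigh's principle it is a multiple of \(\phi\). It vanishes in \(\Omega\setminus D\), so it is zero.
\end{proof}

If the hot spots were too far apart, the cap cut off at one of them would fold into the domain. Hopf's lemma rules this out.

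\begin{proposition}\label{prop:upper}
Every domain of the form \eqref{eq:domain} satisfies
\[
|p-q|<\frac L2\le\frac12\operatorname{diam}(\Omega).
\]
\end{proposition}

\begin{proof}
Let \(a=\min\{p,q\}\) and \(b=\max\{p,q\}\), and suppose that \(b-a\ge L/2\). Then
\[
0<2a\le2b-L<L.
\]
By concavity, \(h\) is nondecreasing on \((0,2a]\) or nonincreasing on \([2b-L,L)\). The substitution \(x\mapsto L-x\) exchanges the two cases, so we may assume the first.

Let \(v\in\{u,\phi\}\) be the function whose maximum is at \((a,0)\). The mirror image of \(D=\Omega\cap\{x<a\}\) in the line \(x=a\) lies in \(\Omega\). Hence
\[
w(x,y)=v(x,y)-v(2a-x,y)
\]
is defined on \(\overline D\) and is nonpositive on \(\partial D\). It satisfies \(-\Delta w=cw\) with \(c=0\) or \(c=\lambda\). By Lemma~\ref{lem:mp}, \(w\le0\) in \(D\), and consequently \(\Delta w\ge0\). Since \(w(0,0)=-v(2a,0)<0\), the strong maximum principle gives \(w<0\) in \(D\). Hopf's lemma at \((a,0)\), where \(w=0\), now yields
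\[
0<w_x(a,0)=2v_x(a,0).
\]
This is impossible at an interior maximum of \(v\).
\end{proof}

\section{Sharpness in long trapezoids}
\label{sec:sharp}

\subsection{The ground-state hot spot}

We need one classical regularity fact \cite[Section~4.4.3]{grisvard}: if \(\Omega\) is a convex polygon, \(v\in H^1_0(\Omega)\) and \(\Delta v\) is bounded, then \(v\in W^{2,r}(\Omega)\) for some \(r>2\). In particular, \(\phi\in C^1(\overline\Omega)\) in a convex polygon.

The next lemma is the main step. Its proof shows that \(\phi\) decreases away from the axis at least as fast as \(\cos(\pi y/2)\), which limits how fast it can bend along the axis.

\begin{lemma}\label{lem:ground}
Let \(\Omega\) be a convex polygon of the form \eqref{eq:domain} with \(1-\eta\le h\le1\), where \(0\le\eta\le1/4\). Then
\[
\Bigl|q-\frac L2\Bigr|\le\frac{\eta L^3}{4}.
\]
\end{lemma}

\begin{proof}
The domain lies between two rectangles of length \(L\) and half-widths \(1-\eta\) and \(1\). By domain monotonicity, \(\lambda>\pi^2/4\), and \(\kappa=\sqrt{\lambda-\pi^2/4}\) satisfies
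\begin{equation}\label{eq:kappa}
\kappa^2\le\frac{\pi^2}{L^2}+\frac{\pi^2}{4}\left(\frac1{(1-\eta)^2}-1\right)
\le\frac{\pi^2}{L^2}(1+\eta L^2).
\end{equation}

\emph{Step 1: the differential inequality on the axis.}
Fix \(0<k<\pi/2\) and set
\[
t(y)=k\tan ky,\qquad w=\phi_y+t\phi\in C(\overline\Omega).
\]
Since \(t'=k^2+t^2>0\), we have \(t''=2tt'\), and so
\[
-\Delta w=\lambda w-2t'\phi_y-t''\phi=(\lambda-2t')w.
\]
Let \(D=\Omega\cap\{y>0\}\). On the axis, \(w=0\) because \(\phi\) is even in \(y\). At any other point of \(\partial D\), the function \(\phi\) vanishes, and it is nonnegative on the vertical segment from that point down to the axis. Hence \(w=\phi_y\le0\) there. Lemma~\ref{lem:mp} gives \(w\le0\) in \(D\). As \(w(x,0)=0\), it follows that
\[
0\ge w_y(x,0)=\phi_{yy}(x,0)+k^2\phi(x,0),\qquad 0<x<L.
\]
Let \(k\uparrow\pi/2\) and substitute \(\phi_{yy}=-\phi_{xx}-\lambda\phi\). This gives \eqref{eq:axis}: the function \(f(x)=\phi(x,0)\) satisfies \(f''+\kappa^2f\ge0\) on \((0,L)\).

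\emph{Step 2: Sturm comparison.}
We have \(f(0)=0\), \(f'(q)=0\) and \(f(q)>0\). If \(\kappa q<\pi/2\), then
\[
\begin{aligned}
0\le\int_0^q(f''+\kappa^2f)\sin\kappa x\,dx
&=\Bigl[f'\sin\kappa x-\kappa f\cos\kappa x\Bigr]_0^q\\
&=-\kappa f(q)\cos\kappa q<0,
\end{aligned}
\]
a contradiction. Therefore, by \eqref{eq:kappa},
\[
q\ge\frac{\pi}{2\kappa}\ge\frac L2(1+\eta L^2)^{-1/2}\ge\frac L2-\frac{\eta L^3}{4}.
\]
The substitution \(x\mapsto L-x\) gives the same lower bound for \(L-q\).
\end{proof}

\subsection{The torsion hot spot}

Consider the trapezoid
\[
\Omega_{L,\delta}=\{(x,y):0<x<L,\ |y|<1-\delta x\},
\]
drawn in Figure~\ref{fig:trapezoid}. Its torsion function is a quadratic polynomial up to an error that decays exponentially away from the two ends. A very small slope \(\delta\) therefore decides where the maximum lies.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\fill[black!7] (0,0.95) -- (11,0.7) -- (11,-0.7) -- (0,-0.95) -- cycle;
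\draw[thick] (0,0.95) -- (11,0.7) -- (11,-0.7) -- (0,-0.95) -- cycle;
\draw[dashed,black!55] (-0.3,0) -- (11.3,0);
\fill (1.2,0) circle (1.5pt) node[above=2pt] {\scriptsize $P_\Omega$};
\fill (5.5,0) circle (1.5pt) node[above=2pt] {\scriptsize $Q_\Omega$};
\node[below] at (0,-0.95) {\scriptsize $x=0$};
\node[below] at (11,-0.95) {\scriptsize $x=L$};
\node[above] at (8.2,0.8) {\scriptsize $y=1-\delta x$};
\end{tikzpicture}
\caption{The trapezoid \(\Omega_{L,\delta}\), not to scale. For \(\delta=L^{-4}\) and \(L\ge30\), the point \(P_\Omega\) is within \(4\log L+2\) of the wide end, and \(Q_\Omega\) is within \(1/4\) of the midpoint of the axis.}
\label{fig:trapezoid}
\end{figure}

\begin{lemma}\label{lem:torsion}
Let \(L\ge1\) and \(e^{-L/2}\le\delta\le1/(4L)\). In \(\Omega_{L,\delta}\),
\[
p\le\log\frac1\delta+2.
\]
\end{lemma}

\begin{proof}
Put \(U=2(1-\delta^2)u\). The function
\[
H=(1-\delta x)^2-y^2-U
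\]
is harmonic and vanishes on the slanted sides. On the vertical sides,
\(0\le H\le1-y^2\le\cos y\).
The function \((e^{-x}+e^{x-L})\cos y\) is harmonic, is positive for \(|y|\le1\), and is at least \(\cos y\) on the vertical sides. The maximum principle gives
\[
0\le H\le(e^{-x}+e^{x-L})\cos y\qquad\text{in }\Omega_{L,\delta}.
\]
Take \(a=\log(1/\delta)\in(0,L/2]\), so that \(H(a,0)\le2e^{-a}=2\delta\). Since \(U\) is largest at \((p,0)\),
\[
(1-\delta p)^2\ge U(p,0)\ge U(a,0)\ge(1-\delta a)^2-2\delta.
\]
This rearranges to
\[
(p-a)\bigl(2-\delta(p+a)\bigr)\le2.
\]
The second factor exceeds \(1\), because \(\delta(p+a)\le2\delta L\le1/2\). Hence \(p\le a+2\).
\end{proof}

\subsection{Separation of the two hot spots}

The slope \(\delta=L^{-4}\) is admissible in both lemmas.

\begin{theorem}\label{thm:trapezoid}
Let \(L\ge30\), \(\delta=L^{-4}\) and \(\Omega=\Omega_{L,\delta}\). Then
\[
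\frac{|P_\Omega-Q_\Omega|}{\operatorname{diam}(\Omega)}
\ge\frac12-\frac{4\log L+3}{L}.
\]
\end{theorem}

\begin{proof}
Since \(4\log L\le L/2\) for \(L\ge30\), Lemma~\ref{lem:torsion} gives \(p\le4\log L+2\). Lemma~\ref{lem:ground} with \(\eta=L^{-3}\) gives \(q\ge L/2-1/4\). Also \(\operatorname{diam}(\Omega)\le\sqrt{L^2+4}\le L+1\). Thus
\[
\frac{|P_\Omega-Q_\Omega|}{\operatorname{diam}(\Omega)}
\ge\frac{q-p}{L+1}
\ge\frac12-\frac{4\log L+11/4}{L+1},
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} is the strict inequality, and it implies \(M_{\rm sym}\le1/2\). Letting \(L\to\infty\) in Theorem~\ref{thm:trapezoid} gives \(M_{\rm sym}\ge1/2\).
\end{proof}

Lemma~\ref{lem:ground} also applies to the original examples.

\begin{remark}\label{rem:tent}
For fixed \(\sigma>0\), the tent domains of \cite{hlwx} are convex hexagons
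\[
\{(x,y):0<x<1,\ |y|<\varepsilon f_\varepsilon(x)\},
\qquad 1\le f_\varepsilon\le1+\varepsilon^{2+\sigma}.
\]
Let \((q_\varepsilon,0)\) be the ground-state hot spot, and let \(\varepsilon\le1/2\). Dilate by the factor \(L=\varepsilon^{-1}(1+\varepsilon^{2+\sigma})^{-1}\) and apply Lemma~\ref{lem:ground} with \(\eta=\varepsilon^{2+\sigma}\). The result is
\[
\Bigl|q_\varepsilon-\frac12\Bigr|\le\frac{\eta L^2}{4}\le\frac{\varepsilon^\sigma}{4},
\]
which improves the bound \(C_\sigma\varepsilon^{\sigma/5}\) of \cite[Proposition~5.8]{hlwx}.
\end{remark}

\end{document}
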